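\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\ybar}{\overline{y}}
\newcommand{\pmin}{\underline{\pi}}

\title{Course design with endogenous grade weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Davies (2026) shows that when a student can delegate to AI and all tasks carry the same weight, optimal tasks first gain and then lose effort intensity.
He leaves open how a teacher should divide a budget of grade weight among the tasks she designs.
I extend his theorem to this joint problem, with no restrictions on the parameters, and answer his question.
Apart from at most one opening drill, optimal weights rise while the student's skill is at most twice the AI's output.
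They fall once his skill is at least $e$ times that output, provided skill accumulates gradually.
Both constants are sharp.
I also find the exact accumulation rate at which front-loading can fail without AI, and give conditions under which intensities and weights are both hump-shaped.
\end{abstract}

\section{Introduction}

Students who hand their coursework to artificial intelligence (AI) can finish it without learning from it (Bastani et al., 2025).
A teacher can respond by changing what each task asks for, or by changing how much each task counts.

Davies (2026) studies the first response.
His central result, Theorem~2, says that optimal effort intensities are hump-shaped over the course.
It assumes that all tasks have the same exogenous weight and that the student's initial skill exceeds the AI's output.
Davies ends by proposing that the teacher also allocate a budget of grade weight, and asks whether she should front-load it.

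I study that joint problem.
With exogenous weights, the teacher can optimize one task at a time.
A budget links the tasks, and the effort it buys is neither concave nor continuous in the weights.

\paragraph{Model overview.}
The teacher gives each task an effort intensity and a weight.
The weights exhaust a budget and respect a floor.
A myopic student either works, which builds skill at rate~$r$ per unit of effort, or submits the AI's output~$\ybar$.
The highest feasible floor gives Davies's model.
A zero floor gives his open problem.

\paragraph{Main results.}
First, at all parameter values, an optimal course has three phases, some possibly empty (Theorem~\ref{thm:phases}).
Fully effort-intensive ``drills'' come first, then tasks distorted by the threat of delegation, then undistorted tasks.
Intensities fall throughout the third phase.
They rise throughout the second, except possibly when a large weight is followed by a smaller one.
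This result contains Davies's Theorems~1 and~2.
With a zero floor, there are at most one drill and at most three exceptions, however long the course (Theorem~\ref{thm:free}).

Second, I answer the front-loading question (Theorem~\ref{thm:weights}).
After any drill, weights \emph{rise} while skill is at most~$2\ybar$.
They \emph{fall} once skill reaches~$e\ybar$ if $r\le1/100$, and they fall throughout the third phase if~$r$ is below a constant $r^*\in(8,10)$.
None of $2$, $e$, and~$r^*$ can be improved (Proposition~\ref{prop:sharp}).

Third, intensities and weights are both exactly hump-shaped after the drill, if there is one, in every sufficiently long course with sufficiently small~$r$.
This holds uniformly over budgets, initial skills, and AI outputs.
The same shapes arise for every course length and every $r<r^*$ when the student starts out weaker than AI, a case in which equal weights may induce no work at all (Theorem~\ref{thm:humps}).

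\paragraph{Related literature.}
The model, the single-task analysis, and the budget formulation are due to Davies (2026).
Shaikh (2025) finds that sufficiently cumulative content favors early grade weight, in a model without task design or delegation.
Cunha and Heckman (2007) give the related case for early investment in skill.
Liu et al.\ (2024) argue for mid-semester interventions because difficulty and time-management frictions build up; my hump needs neither force.
Solan et al.\ (2025) divide a reward budget across two periods that are linked by correlated costs instead of skill.
My proofs adapt the adjacent-interchange method of scheduling theory (Smith, 1956).
The long-course argument uses the familiar idea that large numbers smooth out nonconvexities (Starr, 1969).

\paragraph{Roadmap.}
Section~\ref{sec:model} sets up the problem and Section~\ref{sec:br} classifies tasks.
Section~\ref{sec:solution} states the main results.
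Section~\ref{sec:complement} adds complementary AI, and Section~\ref{sec:conclusion} lists what remains open.
All proofs of numbered results are in Appendix~\ref{app}.

\section{Model}\label{sec:model}

A teacher (she) assigns tasks $t=0,\ldots,T-1$, where $T\ge2$, to a student (he) with initial skill $s_0>0$.
``Increasing'' and ``decreasing'' are always meant strictly.

\paragraph{Working.}
Task~$t$ has an effort intensity $\eta_t\in(0,1]$ and a weight $\pi_t\ge0$.
At skill~$s_t$, effort $x\ge0$ pays the student $\pi_tx^{\eta_t}s_t^{1-\eta_t}-x^2/2$.
Write~$x^*$ for the maximizer and~$u^*$ for the maximum.

\paragraph{Delegation.}
Delegating pays $\pi_t\ybar$, where $\ybar\ge0$.
The student's effort~$x_t$ equals~$x^*$ if
\begin{equation}\label{IC}
u^*\ge\pi_t\ybar, \tag{IC}
\end{equation}
and equals zero otherwise.

\paragraph{Skill.}
Skill follows $s_{t+1}=s_t+rx_t$, where $r>0$.

\paragraph{Teacher's problem.}
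Given a budget $B>0$ and a floor $\pmin\in[0,B/T]$, the teacher solves
\begin{equation}\label{P}
\max_{(\eta_t,\pi_t)_t}\ s_T-s_0
\quad\text{subject to}\quad
\sum_t\pi_t=B\ \text{ and }\ \pi_t\ge\pmin\ \text{ for all }t. \tag{P}
\end{equation}
The floor can represent intrinsic motivation, which she cannot move between tasks.

\section{Best-responses}\label{sec:br}

For $s,\pi>0$, Davies (2026, Lemmas~1 and~2 and their proofs) shows that
\begin{equation}\label{br}
x^*=s\Big(\frac{\pi\eta}{s}\Big)^{1/(2-\eta)}
\quad\text{and}\quad
u^*=\frac{2-\eta}{2\eta}(x^*)^2,
\end{equation}
that $\partial x^*/\partial\eta$ has the sign of $\eta e^{2/\eta-1}-s/\pi$, and that $\partial u^*/\partial\eta$ has the sign of $\eta-s/\pi$.

Let $X(s,\pi)$ be the most effort that any intensity induces at skill~$s$ and weight~$\pi$.
``The task $(s,\pi)$'' refers to this best choice of intensity.
The following lemma restates Davies's single-task analysis so that it covers every weight.

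\begin{lemma}[Types of task]\label{lem:types}
Each task $(s,\pi)$ has one of three types.
\begin{enumerate}
\item[(i)] It is \emph{idle} if $\pi=0$, or if $\pi<2\ybar$ and $s\le\ybar$. Then $X=0$.
\item[(ii)] It is a \emph{drill} if $\pi\ge\max\{2\ybar,s/e\}$. Then $\eta=1$ and $X=\pi$.
\item[(iii)] It is \emph{interior} if $s>\ybar$ and $0<\pi<\max\{2\ybar,s/e\}$. Then a unique $\eta\in(0,1)$ induces~$X$.
\end{enumerate}
Call an interior task \emph{slack} if its intensity maximizes~$x^*$ over $(0,1]$, and \emph{binding} otherwise.
Slack tasks have $s>e\ybar$, and stay slack when~$s$ rises or~$\pi>0$ falls.
Binding tasks have $s<2e\ybar$ and $\pi<2\ybar$, and their intensity is increasing in~$s$ and~$\pi$.
\end{lemma}

A weight of at least~$2\ybar$ therefore makes even the weakest student work.

\section{Optimal courses}\label{sec:solution}

\subsection{Optimal effort intensities}

\begin{theorem}[Three phases]\label{thm:phases}
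Problem~\eqref{P} has a solution.
For every solution there are $0\le t_1\le t_2\le T$ with the following properties.
\begin{enumerate}
\item[(i)] Tasks $t<t_1$ are drills or idle. If $t_1<T$, they are all drills.
\item[(ii)] Tasks $t_1\le t<t_2$ are binding. If~$t$ and~$t+1$ are among them, then $\eta_t<\eta_{t+1}$ unless
\begin{equation}\label{exception}
\pi_t>\max\{\pi_{t+1},\,2\ybar/3\}.
\end{equation}
\item[(iii)] Tasks $t\ge t_2$ are slack, and their intensities are decreasing in~$t$.
\end{enumerate}
\end{theorem}

If $\pmin=B/T$, the weights are equal and~\eqref{exception} never holds.
Davies's parameter restrictions then give $t_1=0$, which recovers his Theorem~2.
Setting $\ybar=0$ instead gives $t_1=t_2$, which recovers his Theorem~1.

\emph{For the rest of this section, let $\pmin=0$.}
Call a solution \emph{degenerate} if $t_1=T$.
Such a course consists of drills and idle tasks only.

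\begin{theorem}[Drills and exceptions]\label{thm:free}
A solution can be degenerate only if $B=2\ybar$, or $s_0+rB\le\ybar$, or both $B<2\ybar$ and $s_0\le\ybar$.
In every non-degenerate solution:
\begin{enumerate}
\item[(i)] $t_1\le1$, with equality if $s_0\le\ybar$ or if $B\ge\sum_t\max\{2\ybar,(1+r)^ts_0/e\}$;
\item[(ii)] at most three binding tasks have weight above $2\ybar/3$, and none does if $t_1=1$.
\end{enumerate}
\end{theorem}

A drill turns weight into effort one-for-one regardless of skill.
It therefore belongs at the start, where the skill it builds helps on every other task.

\subsection{Optimal weights}

For $L>1$ and $0<v<1$, define
\[ W(L,v)\equiv L(L-1)v^2+Lv+(L+1)\log(1-v),\qquad
G(L,v)\equiv\frac{e^Lv}{L+1}\Big(2L+\frac1{1-v}\Big). \]

\begin{lemma}[Critical accumulation rate]\label{lem:rstar}
The minimum $r^*\equiv\min\{G(L,v):W(L,v)\ge0\}$ exists and lies in $(8,10)$.
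\end{lemma}

Numerically, $r^*$ is about~$9.6$.
Davies's examples use $r\le1$.

\begin{theorem}[Front- and back-loading]\label{thm:weights}
Consider any solution and any~$t$ with $t_1\le t\le T-2$.
\begin{enumerate}
\item[(i)] If $s_{t+1}\le2\ybar$, then $\pi_t<\pi_{t+1}$.
\item[(ii)] If $s_t\ge e\ybar$ and $r\le1/100$, then $\pi_t>\pi_{t+1}$.
\item[(iii)] If $t\ge t_2$ (for example, if $s_t\ge2e\ybar$) and $r<r^*$, then $\pi_t>\pi_{t+1}$.
\end{enumerate}
\end{theorem}

One might expect the threat of delegation to pull weight forward.
It can do so through the drill.
But among the remaining tasks, weights rise exactly where the threat is most severe.
The reason is that the teacher gains by postponing whichever task responds more to skill.
At skills up to~$2\ybar$, more weight makes effort more elastic in skill.
From~$e\ybar$ onward, it makes effort less elastic.

\begin{proposition}[Sharpness]\label{prop:sharp}
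~
\begin{enumerate}
\item[(i)] For every $c>2$, there is an instance with $T=2$ whose solutions have two binding tasks, $s_1<c\ybar$, $\pi_0>\pi_1$, and $\eta_0>\eta_1$.
\item[(ii)] Fix any~$T$ and~$r$, and let $\ybar<s_0<e\ybar$. For all small enough~$B$, every solution has increasing weights.
\item[(iii)] For every $r\ge r^*$, there is an instance with $T=2$ and $\ybar=0$ that has a solution with two slack tasks and $\pi_0\le\pi_1$. The inequality is strict if $r>r^*$.
\end{enumerate}
\end{proposition}

Part~(i) also shows that Theorem~\ref{thm:phases}(ii) is false without an exception clause.

\begin{corollary}[When front-loading is optimal]\label{cor}
Fix~$T$, $r\le1/100$, and $s_0>\ybar$.
Non-degenerate solutions have decreasing weights at every budget if and only if $s_0\ge e\ybar$.
\end{corollary}

\subsection{Hump-shaped courses}

Call a finite sequence \emph{hump-shaped} if it consists of an increasing stretch followed by a decreasing stretch, either of which may be empty.

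\begin{theorem}[Two humps]\label{thm:humps}
There are absolute constants~$T_0$ and $r_0\in(0,1/100]$ with the following property.
Suppose a non-degenerate solution satisfies at least one of
\[ \text{(a) } t_1=1;\qquad \text{(b) } B\le2\ybar/3;\qquad \text{(c) } T\ge T_0\text{ and }r\le r_0. \]
Then $(\eta_t)_{t\ge t_1}$ is hump-shaped: it is increasing over the binding tasks and decreasing over the slack tasks.
If $r<r^*$, then $(\pi_t)_{t\ge t_1}$ is hump-shaped too.
\end{theorem}

By Theorem~\ref{thm:free}, case~(a) covers all large budgets and all students with $s_0\le\ybar$.
In case~(c), if the course spans the relevant skill levels, weights peak as skill passes from~$2\ybar$ to~$e\ybar$, and intensities peak as it passes from~$e\ybar$ to~$2e\ybar$.

\section{Extension: Complementary AI}\label{sec:complement}

Davies also lets AI of quality $q\ge1$ multiply both the effort used in production and the delegated output.
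His change of variable $z=qx$ turns that model into the present one, with $(B,\pmin,\ybar,r)$ replaced by $(q^2B,q^2\pmin,q\ybar,r/q)$ and each weight multiplied by~$q^2$.
All the results above therefore apply.
The skill thresholds in Theorem~\ref{thm:weights} become $2q\ybar$ and $eq\ybar$, and the critical rate becomes~$qr^*$.

\section{Conclusion}\label{sec:conclusion}

When the teacher controls grade weights, Davies's hump survives with two qualifications: a drill may precede it, and up to three heavy tasks may interrupt its rise.
Whether she should front-load depends on the student's skill relative to AI.

I do not know whether three exceptions can occur, only that one can.
I have not optimized the bound~$1/100$.
The constants~$T_0$ and~$r_0$ come from a compactness argument and are not explicit.
I have also kept Davies's functional forms and his single myopic student.

\section*{References}
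{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Bastani, H., et al.\ (2025). Generative AI without guardrails can harm learning: Evidence from high school mathematics. \emph{Proceedings of the National Academy of Sciences}, 122.

Cunha, F. and Heckman, J. (2007). The technology of skill formation. \emph{American Economic Review}, 97(2):31--47.

Davies, B. (2026). Course design in the age of AI. arXiv:2607.18735.

Liu, T.~X., Malmendier, U., Wang, S.~W., and Zhang, S. (2024). Not too early, not too late: Encouraging engagement in education. Working paper.

Shaikh, H. (2025). Identifying a cumulative learning technology: Evidence from online learning. Working paper.

Smith, W.~E. (1956). Various optimizers for single-stage production. \emph{Naval Research Logistics Quarterly}, 3:59--66.

Solan, E., Tabbach, A., and Zhao, C. (2025). The design of optimal dependency and rewards. arXiv:2512.23115.

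Starr, R.~M. (1969). Quasi-equilibria in markets with non-convex preferences. \emph{Econometrica}, 37(1):25--38.
\par}

\appendix
\numberwithin{equation}{section}
\numberwithin{lemma}{section}
\section{Proofs}\label{app}

Scaling skills, efforts, weights, and~$\ybar$ by a common factor changes nothing.
So I take $\ybar\in\{0,1\}$.
Binding tasks arise only when $\ybar=1$.

\subsection{Proof of Lemma~\ref{lem:types}}

Let $\pi>0$.
By the sign rules after~\eqref{br}, $x^*$ is single-peaked in~$\eta$.
Its maximizer~$\eta^F$ is non-decreasing in $\pi/s$, and equals one exactly when $s\le e\pi$.
The payoff~$u^*$ falls from~$\pi s$ while $\eta<s/\pi$, rises afterward, and equals $\pi^2/2$ at $\eta=1$.

If $\pi\ge2\ybar$, then~$\eta^F$ satisfies~\eqref{IC}, because either $\eta^F=1$ or~$u^*$ is decreasing on $(0,1]$.
If $\pi<2\ybar$, no intensity satisfies~\eqref{IC} when $s\le\ybar$.
When $s>\ybar$, the intensities that do form an interval $(0,\eta^M]$ with $\eta^M<\min\{1,s/\pi\}$, and the best one is $\min\{\eta^F,\eta^M\}$.
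This proves (i)--(iii).

For an interior task, define
\[ L\equiv\log(s/X),\qquad \kappa\equiv\eta L,\qquad h\equiv(2-\eta)L,\qquad \alpha\equiv\pi/X. \]
By~\eqref{br}, $h=\log(s/\pi\eta)>0$ and $u^*=\pi(1-\eta/2)se^{-\kappa}$.
Moreover, $\partial x^*/\partial\eta$ has the sign of $1-\kappa$.
So $0<\kappa\le1$ and $\eta(h+1)\le2$, with equalities exactly for slack tasks, and
\begin{equation}\label{basic}
\pi=\frac{se^{-h}}\eta,\qquad
\alpha=\frac{e^{-(1-\eta)L}}{\eta}=\frac{Le^{-L}}{\kappa e^{-\kappa}},\qquad
(2-\eta)se^{-\kappa}\ge2\ybar.
\end{equation}
For binding tasks the last relation is an equality.
Rewriting it, and differentiating it, gives
\begin{equation}\label{binding}
X^2=\frac{2\pi\eta}{2-\eta},\qquad
d\eta=\frac{2-\eta}{h}\Big[(1-\eta)\,d\log s+\frac\eta2\,d\log\pi\Big].
\end{equation}
The same differential describes~$\eta^M$ on its whole domain.
Finally, a task with positive weight is slack exactly when $s>e\pi$ and $(2-\eta^F)s\ge2e\ybar$.
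The remaining claims follow. \qed

\subsection{Preliminary results}

A prime on a characteristic of a task denotes $\partial/\partial\log s$ at fixed~$\pi$.
Define
\[ m\equiv\frac1{X_\pi},\quad \theta\equiv(\log X)',\quad \gamma\equiv-(\log X_s)',\quad N\equiv1-\frac{1-\eta}\kappa,\quad A(\eta)\equiv\frac{e^{1-1/\eta}}\eta. \]
Thus~$m$ and~$\alpha$ are the marginal and average weight spent per unit of effort.
The function~$A$ is increasing and log-concave on $(0,1]$.
Since $\kappa\le1$, we have $N\le\eta$ and $\alpha\ge A(\eta)$, with equalities for slack tasks.

\begin{lemma}[Derivatives]\label{lem:calc}
On interior tasks, $X$ is continuously differentiable, with
\[ \theta=\frac{1-\eta}{\eta h}\quad\text{and}\quad m=\epsilon\alpha,\quad\text{where }\epsilon\equiv\frac{2h}{h+1}. \]
Within each type of interior task:
\begin{center}\renewcommand{\arraystretch}{2}
\begin{tabular}{lcc}\toprule
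 & Binding & Slack\\\midrule
$h'$ & $N$ & $1+1/h$\\
$-\partial h/\partial\log\pi$ & $1+(2-\eta)/(2h)$ & $1+1/h$\\
$\gamma$ & $1+\dfrac{1+\eta N}{\eta h}$ & $\dfrac{L^2(2L-3)}{(2L-1)^2(L-1)}\le\dfrac59$\\
$-\dfrac{d\log\theta}{d\log X}$ at fixed $s$ & $\dfrac{\eta N}{(1-\eta)(h+1)}$ & $\dfrac1{(L-1)(2L-1)}$\\\bottomrule
\end{tabular}
\end{center}
In addition:
\begin{enumerate}
\item[(a)] If $h>2$, then $X_{\pi\pi}<0<X_{s\pi}$.
\item[(b)] Binding tasks have $N<0$ if $s\le2$, and $N>0$ if $s\ge e$. So~$\theta$ is decreasing in~$\pi$ on interior tasks with $s\ge e\ybar$.
\item[(c)] $X$ is continuous at every $(s,\pi)$ with $s\ge2\ybar$. If $s>\ybar$ and $\pi\to0$, then $X,\eta,\alpha\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For binding tasks, differentiate using~\eqref{binding} and $h=\log(s/\pi\eta)$.
For slack tasks, use $\pi=sLe^{1-2L}$, $h=2L-1$, and $\theta=(L-1)/(2L-1)$.
The first derivatives of~$X$ agree on the common boundary.
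The bound~$5/9$ is trivial for $L\le3/2$.
Otherwise it amounts to $L(2L^2-13L+25)\ge5$, and the bracket is at least~$31/8$.

(a) We have $\partial\log m/\partial\log\pi\ge(h-1)/(2h)-1/h^2>0$.
Since $\eta<2/3$, both entries in the last row are below one, so $X_s=\theta X/s$ is increasing in~$\pi$.

(b) We have $\kappa N=\log s-1+\eta+\log(1-\eta/2)$, and $\eta+\log(1-\eta/2)\in(0,1-\log2)$.

(c) If $\pi\le s$, then $X\le\sqrt{s\pi}$.
So $\pi\to0$ gives $L\to\infty$ and $\eta\to0$, while~$\kappa$ stays away from zero by~\eqref{basic}; hence $\alpha\to0$.
Continuity is then in doubt only at $\pi=2\ybar>0$.
There~$X$ equals the unconstrained maximum, and every $\eta<1$ satisfies~\eqref{IC} strictly because $s\ge\pi$.
\end{proof}

\begin{lemma}[Small weights]\label{lem:small}
An interior task with $\pi\le2\ybar/3$ has $h>2$ and $(1-\eta)(h^2-1)>2-\eta$.
\end{lemma}

\begin{proof}
Let $v=(1-\eta)/(2-\eta)\in(0,1/2)$.
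By~\eqref{basic}, $\pi\ge2e^{-2vh}/(\eta(2-\eta))$.
Hence
\[ 2vh\ge R(v)\equiv\log\frac{3(1-v)^2}{1-2v}. \]
It suffices to show that the convex functions $R(v)-4v$ and $R(v)-2\sqrt{v+v^2}$ are positive.
At $v=0.36$, the first has value above $0.038$ and slope in $(0,0.02)$.
At $v=0.31$, the second has value above $0.049$ and slope in $(-0.18,0)$.
Both tangent lines are positive on $(0,1/2)$.
\end{proof}

Let $E(s,\pi)\equiv X(s,\pi)-\pi$.
This is zero for drills and at zero weight.

\begin{lemma}[Excess effort]\label{lem:E}
An interior task has $E<0$ if $L\le1$, and $m>1$ if $1<L\le9/4$.
If $s\ge2\ybar$, then $E(s,\cdot)$ has a unique maximizer~$p^*$, at which $E>0$ and $L>9/4$, and $E(s,\cdot)$ is concave and increasing on $[0,p^*]$.
\end{lemma}

\begin{proof}
If $\kappa<L\le1$, then $\alpha>1$ by~\eqref{basic}.
If $L>1$, then $\alpha\ge Le^{1-L}$ and $h\ge2L-1$, so $m\ge(2L-1)e^{1-L}$.
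This bound is single-peaked in~$L$, equals one at $L=1$, and exceeds one at $L=9/4$.

Now~$L$ falls as~$\pi$ rises.
So~$E$ is positive near zero, strictly concave while $L\ge9/4$, decreasing while $1<L\le9/4$, and non-positive afterward.
\end{proof}

\paragraph{Optimality conditions.}
The function~$X$ is non-decreasing in both arguments, so $s+rX(s,\pi)$ is increasing in~$s$.
Hence every solution has $x_t=X(s_t,\pi_t)$.
Also, every block of consecutive tasks maximizes its total effort, given its initial skill and total weight.

Consider interior tasks~$t$ and~$t+1$.
Put $s=s_t$ and $x_a=X(s,a)$, and let $\Phi(a,b)\equiv x_a+X(s+rx_a,b)$ be their total effort under weights~$a$ and~$b$.
The first-order condition is
\begin{equation}\label{euler}
m_t=m_{t+1}\big(1+rX_s(s_{t+1},\pi_{t+1})\big).
\end{equation}
More precisely, ``$\le$'' holds if $\pi_t>\pmin$ and ``$\ge$'' holds if $\pi_{t+1}>\pmin$.
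The effect of interchanging two weights is
\begin{equation}\label{swap}
\Phi(a,b)-\Phi(b,a)=rx_ax_b\int_0^1\Big[\frac{X_s(s+\tau rx_a,b)}{x_b}-\frac{X_s(s+\tau rx_b,a)}{x_a}\Big]d\tau.
\end{equation}
Finally, fix a weight, suppress it, and let $\sigma=s+rX(s)$.
Since $m=\epsilon\pi/X$, Taylor's formula gives
\begin{equation}\label{equal}
\frac{m(s)}{m(\sigma)(1+rX_s(\sigma))}=\frac{\epsilon(s)/\epsilon(\sigma)}{1-P},
\qquad
P\equiv\int_s^\sigma\Big(1-\frac s\xi\Big)\frac{(\theta\gamma X)(\xi)}{X(\sigma)}\,\frac{d\xi}\xi<1.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:phases}}

\subsubsection*{Existence and part (i)}

Both~$x^*$ and~$u^*$ extend continuously to $\eta=0$ and $\pi=0$, where $x^*=0$.
Since~\eqref{IC} is a weak inequality, $X$ is upper semicontinuous.
As~$X$ is non-decreasing in skill, $s_T$ is upper semicontinuous in the weights.
So a solution exists.

Let~$t_1$ be its first interior task, or~$T$ if there is none, and suppose $t_1<T$.
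If a drill comes after~$t_1$, move it to the front.
It induces at least as much effort as before, and so does every task it overtakes.
Task~$t_1$ induces strictly more, a contradiction.

If some task is idle, move it to the end, where skill exceeds~$\ybar$.
If its weight is positive, this is an improvement.
If its weight is zero, then $\pmin=0$, and we can give it a small weight~$p$ taken from task~$t_1$.
The loss is $O(p)$, while the gain divided by~$p$ is unbounded by Lemma~\ref{lem:calc}(c).
So no task is idle, and all tasks from~$t_1$ onward are interior.

\subsubsection*{Part (iii)}

It suffices to show that a slack task is followed by a slack task of lower intensity.
Label the two tasks~$0$ and~$1$.
Write~$s$ for the first skill level, $b=\pi_0$, $a=\pi_1$, $z_i=e^{-L_i}$, and $w=rz_0$.
The second skill level is $s(1+w)$.

For $\sigma\ge s$, the task $(\sigma,b\sigma/s)$ is slack with $L=L_0$.
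So if $L_1>L_0$, then $a<b(1+w)$, task~$1$ is slack, and $\eta_1=1/L_1<\eta_0$.
If $L_1=L_0$, then $a>b$ and $m_1=m_0$, contradicting~\eqref{euler}.
It remains to rule out $L_1<L_0$, in which case $a>b(1+w)$.

One available deviation interchanges the two growth rates.
For $\sigma\in[s,s(1+w)]$, let $p(\sigma)$ solve $X(\sigma,p(\sigma))=z_1\sigma$.
The inequality $z_1\sigma<\max\{2\ybar,\sigma/e\}$ holds at the right endpoint, and hence throughout.
By Lemma~\ref{lem:calc}(c), $p(\sigma)$ therefore exists and defines an interior task.
Write $\alpha(\sigma)=p(\sigma)/(z_1\sigma)$.
The weights $p(s)$ and $b(1+rz_1)$ both exceed~$b$, and they produce the same final skill $s(1+rz_1)(1+rz_0)$.
They sum to less than $a+b$ exactly when
\begin{equation}\label{growth}
(1+w)\,\alpha(s(1+w))-\alpha(s)>wA(\eta_0).
\end{equation}
Spare weight buys more effort, so~\eqref{growth} contradicts optimality.

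For the task $(\sigma,p(\sigma))$, put $d=(2-\eta)(1-\kappa)$.
If this task is binding, comparing~\eqref{basic} for it and for task~$0$ gives $(2-\eta)e^{d/(2-\eta)}\le2-\eta_0$.
Hence
\begin{equation}\label{dbound}
\eta\ge\eta_0+d\qquad\text{and}\qquad d\le\log(2-\eta_0).
\end{equation}
The second bound holds because $d<1$ and $ye^{d/y}$ is increasing in $y\ge1$.

\emph{Case 1: $\eta_0\le1/2$.}
Implicit differentiation gives
\[ \frac{\partial}{\partial\sigma}\big[\sigma\alpha(\sigma)\big]=m(1-\theta)=\alpha\,\frac{2-2d}{2-d}. \]
I show that this exceeds $A(\eta_0)$, which yields~\eqref{growth}.
At slack tasks it equals $A(1/L_1)>A(\eta_0)$.
At binding tasks, \eqref{dbound} gives $\alpha\ge A(\eta_0+d)$ and $\eta_0+d\le\frac12+\log\frac32<0.91$.
The function
\[ f(d)=\log\frac{A(\eta_0+d)}{A(\eta_0)}+\log\frac{2-2d}{2-d} \]
is concave with $f(0)=0$, so it suffices that $f(0.91-\eta_0)>0$.
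The derivative of this quantity in~$\eta_0$ is
\[ -\frac{1-\eta_0}{\eta_0^2}+\frac1{(\eta_0+0.09)(\eta_0+1.09)}<0. \]
At $\eta_0=1/2$ the quantity is positive, because $\frac{118}{159}A(0.91)>0.738>2/e=A(1/2)$.

\emph{Case 2: $\eta_0>1/2$, task~$1$ is slack, and $w\ge1/3$.}
Let $D=\eta_1-\eta_0\in(0,1/2)$.
For the task $(s,p(s))$, let $y=1-\kappa$, so that $\eta=(1-y)\eta_1$.
Then $y\le D/2$, by~\eqref{dbound} if the task is binding and trivially otherwise.
So
\[ \alpha(s)-A(\eta_1)=A(\eta_1)\Big(\frac{e^{-y}}{1-y}-1\Big)\le\frac{y^2}{2(1-y)}\le\frac{D^2}6. \]
On $(1/2,1)$ we have $dA/d\eta=(1-\eta)e^{1-1/\eta}/\eta^3>1-\eta$.
Hence $w(A(\eta_1)-A(\eta_0))>D^2/6$, and~\eqref{growth} follows.

\emph{Case 3: $\eta_0>1/2$, and task~$1$ is binding or $w<1/3$.}
Here I interchange the weights.
Let $k=x_a/x_b>1$.
Since $\gamma\le5/9$ on slack tasks, $X_s(s(1+ku),b)\ge z_0\theta_0(1+ku)^{-5/9}$.
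By~\eqref{swap}, it suffices to show that
\begin{equation}\label{pointwise}
X_s(\sigma,a)<kz_0\theta_0(1+ku)^{-5/9}\qquad\text{for }\sigma=s(1+u),\ 0<u<w.
\end{equation}
For $0\le u\le w$, Lemma~\ref{lem:calc}(b) and $a>b\sigma/s$ give $\theta(\sigma,a)<\theta_0<1/3$.
If $(\sigma,a)$ is a drill, the left side of~\eqref{pointwise} is zero.

Suppose $(\sigma,a)$ is binding.
Then so is $(\xi,a)$ for each $\xi\in[s,\sigma]$, and it has $1-\eta<\kappa<1$.
On that range, $(1+\eta N)/\kappa=(1+\eta)/\kappa-\eta(1-\eta)/\kappa^2$ is decreasing in~$\kappa$.
Therefore
\[ (2-\eta)\gamma\ge3-\eta+\eta^2\ge11/4. \]
Also $x_b>4/(3e)$ by~\eqref{basic}, and $x_a\le X(\xi,a)<2\sqrt{\eta/(2-\eta)}$ by~\eqref{binding}.
So $(2-\eta)\cdot5k/9<5e/6<11/4$, and thus $\gamma>5k/9$.
It follows that $X_s(\sigma,a)<kz_0\theta_0(1+u)^{-5k/9}$.
Bernoulli's inequality gives~\eqref{pointwise}.

Suppose $(\sigma,a)$ is slack.
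Then so is task~$1$, and $u<1/3$.
Let $\zeta=X(\sigma,a)/(\sigma z_0)\in(1,e)$.
Since $1/((L-1)(2L-1))\ge1/3$ for $1<L\le2$, we have $X_s(\sigma,a)\le\zeta^{2/3}z_0\theta_0$.
Since $\theta(\cdot,a)<1/3$ on $[s,\sigma]$, we have $k\ge\zeta(1+u)^{2/3}$.
The right side of~\eqref{pointwise} is increasing in~$k$, so it suffices that
\[ \frac{\zeta^{3/5}(1+u)^{6/5}}{1+\zeta u(1+u)^{2/3}}>1. \]
This ratio is increasing in~$\zeta$ on $[1,e]$, because $\zeta u(1+u)^{2/3}<3/2$.
At $\zeta=1$ it exceeds one, because
\[ (1+u)^{6/5}\ge1+1.2u+0.09u^2>1+u+\tfrac23u^2\ge1+u(1+u)^{2/3}. \]

\subsubsection*{Part (ii)}

Let~$t_2$ be the first slack task, or~$T$ if there is none.
Let~$t$ and~$t+1$ be binding.
If $\pi_t\le\pi_{t+1}$, Lemma~\ref{lem:types} gives $\eta_t<\eta_{t+1}$.
So suppose $\pi_{t+1}<\pi_t\le2/3$ and, for a contradiction, $\eta\equiv\eta_{t+1}\le\eta_t$.

For each $\sigma\in[s_t,s_{t+1}]$, choose the weight in $[\pi_{t+1},\pi_t]$ at which $\eta^M=\eta$.
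These tasks are binding, because $\kappa=\log\sigma+\log(1-\eta/2)\le\kappa_{t+1}<1$.
Along this path, $X=\sigma e^{-\kappa/\eta}$ and~$\theta$ are decreasing, so $x_t\ge x_{t+1}$.
Also $m=(2-\eta)Xh/(\eta(h+1))$, and Lemma~\ref{lem:small} gives
\[ -\frac{d\log m}{d\log\sigma}=\theta+\frac{(1-\eta)(h^2-1)-(2-\eta)}{\eta h(h+1)}>\theta. \]
Thus $-dm/d\sigma>m\theta/\sigma\ge m_{t+1}\theta_{t+1}/s_{t+1}$.
At the start of the path, $m\le m_t$ by Lemma~\ref{lem:calc}(a).
Therefore
\[ m_t-m_{t+1}>rx_t\,m_{t+1}\theta_{t+1}/s_{t+1}\ge r\,m_{t+1}X_s(s_{t+1},\pi_{t+1}). \]
Since $\pi_t>\pmin$, this contradicts~\eqref{euler}. \qed

\subsection{Proof of Theorem~\ref{thm:free}}

From now on $\pmin=0$.

\begin{lemma}[Pooling]\label{lem:pool}
Given a solution, choose $p_t\in[0,\pi_t]$ with $p_j=0$ for some~$j$ and with $D\equiv\sum_t(\pi_t-p_t)\ge2\ybar$.
Then $\sum_tE(s_t,\pi_t)\ge\sum_tE(s_t,p_t)$.
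\end{lemma}

\begin{proof}
Otherwise, the losses $\lambda_t=X(s_t,\pi_t)-X(s_t,p_t)\ge0$ sum to less than~$D$.
Delete task~$j$, give the other tasks weights~$p_t$, and open with a new task of weight~$D$.
It induces effort at least~$D$.
By induction, the student reaches the old task~$t$ with skill at least $s_t+r(D-\sum_{i<t}\lambda_i)>s_t$, and he finishes above~$s_T$.
\end{proof}

\begin{lemma}[Heavy tasks]\label{lem:heavy}
Let $\bar E(s)\equiv\max\{0,E(s,2/9)\}$.
A binding task with $\pi>2/3$ has $E(s,\pi)<\frac34\bar E(s)$.
\end{lemma}

\begin{proof}
At $s=4$, the root $L>1$ of $\pi=sLe^{1-2L}$ exceeds $1.64$ for $\pi=2/3$, and lies in $(1.64,2.38)$ for $\pi=2/9$.
Both tasks are slack by~\eqref{basic}, and so
\begin{equation}\label{four}
E(4,2/3)<4e^{-1.64}-\tfrac23<0.11<\tfrac34\big(4e^{-2.38}-\tfrac29\big)<\tfrac34E(4,2/9).
\end{equation}
We may assume $E(s,\pi)\ge0$, so that $L>1$.

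Suppose $s\le4$.
At weights in $[2/3,\pi]$ we have $h>L>1$, so~$\alpha$ is increasing in the weight and is at most one.
Thus $X\ge2/3$ and $L\le\log6<9/4$.
Lemma~\ref{lem:E} gives $E(s,\pi)\le E(s,2/3)$.
By Lemmas~\ref{lem:calc}(a) and~\ref{lem:small}, $E(s,2/3)-\frac34E(s,2/9)$ is increasing in~$s$.
It is negative at $s=4$ by~\eqref{four}.

Suppose $s>4$.
Then~\eqref{basic} gives $\eta>2-e/2>0.64$, and~\eqref{binding} gives
\[ E=\frac{2\eta}{2-\eta}\,\alpha(1-\alpha). \]
On $[0.64,0.7]$, $[0.7,0.8]$, and $[0.8,1]$, the lower bound $A(\eta)$ on~$\alpha$ exceeds $0.89$, $0.93$, and $0.97$ respectively.
In each case $E<0.11<\frac34\bar E(s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
A degenerate course gains at most~$rB$, and gains nothing if $B<2\ybar$.
If $s_0>\ybar$, a positive gain is feasible.
If $B>2\ybar$ and $s_0+rB>\ybar$, then weights $B-p$ and~$p$ gain more than~$rB$ for small~$p$, by Lemma~\ref{lem:calc}(c).
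This proves the first claim.

(i) If $t_1\ge2$, merging the first two drills gives a non-degenerate solution with an idle task.
This contradicts Theorem~\ref{thm:phases}.
If $t_1=0$, then every task is interior.
So $s_0>\ybar$, $s_t\le(1+r)^ts_0$, and $\pi_t<\max\{2\ybar,s_t/e\}$.

(ii) Suppose $t_1=1$ and $t\ge1$.
Lemma~\ref{lem:pool} with $j=0$ shows that~$\pi_t$ maximizes $E(s_t,\cdot)$ on $[0,\pi_t]$.
So $E>0$ and $m\le1$, and Lemma~\ref{lem:E} gives
\begin{equation}\label{afterdrill}
L_t>9/4\qquad\text{and}\qquad\pi_t<x_t<s_te^{-9/4}.
\end{equation}
For a binding task this implies $\pi_t<2e^{-5/4}<2/3$.

Finally, suppose four binding tasks have weights above~$2/3$, at skills $\sigma_1<\cdots<\sigma_4$.
Lower the first weight to zero.
Lower each of the others to~$0$ or~$2/9$, whichever attains~$\bar E$.
This frees more than $\frac23+3\cdot\frac49=2$.
By Lemma~\ref{lem:heavy}, the four original values of~$E$ sum to less than $\frac34\sum_{i=1}^4\bar E(\sigma_i)$.
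As~$\bar E$ is non-decreasing, this is at most $\sum_{i=2}^4\bar E(\sigma_i)$, contradicting Lemma~\ref{lem:pool}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:rstar}}

Note that~$G$ is increasing in both arguments, and $W/(L+1)$ is increasing in~$L$.
Direct evaluation gives $W(3.4,0.18)>0$ and $G(3.4,0.18)<9.9$.

Since $-\log(1-v)\ge v+v^2/2+v^3/3$, the constraint $W\ge0$ implies
\begin{equation}\label{Q}
1+(L+1)v^2/3\le vQ,\qquad\text{where }Q\equiv L^2-\tfrac32L-\tfrac12.
\end{equation}
So $Q>0$, $v>1/Q$, and $Q^2\ge4(L+1)/3$, which forces $L>2.54$.
The ratio $e^L/Q$ is smallest at $L=(7+\sqrt{33})/4$, where it exceeds~$4.9$.
Hence $G>\frac{12}7e^L/Q>8$.
These bounds also show that $\{W\ge0,\ G\le9.9\}$ is compact, so the minimum exists. \qed

\medskip
For later use, any minimizer satisfies
\begin{equation}\label{location}
W(L,v)=0\qquad\text{and}\qquad L+\log(1-v)>2.3.
\end{equation}
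The equality holds because otherwise~$v$ could be lowered.
If $L\le2.75$, then $W(2.75,v)\ge0$, so~\eqref{Q} gives $v>0.41$; but $G(2.54,0.41)>9.9$.
Thus $L>2.75$.
Then $v<0.35$, because $G(2.75,0.35)>9.9$.
The inequality follows.

\subsection{Proof of Theorem~\ref{thm:weights}}

\subsubsection*{Part (i)}

Both tasks are binding.
Suppose $a\equiv\pi_t\ge b\equiv\pi_{t+1}$.
At skills up to~$2$, an interior task with $E\ge0$ has $L>1$, and so $\pi\le X<2/e$.
Thus if $b\ge1$, both tasks have $E<0$, and lowering both weights to zero contradicts Lemma~\ref{lem:pool}.
So $b<1$.
The rest of the argument uses only $b<1$ and the fact that tasks in $[s_t,s_{t+1}]\times[b,a]$ are binding with $N<0$.

At weight~$b$ we have $h>-\log\eta\ge2(1-\eta)/(1+\eta)$.
So $1+\eta N=1+\eta-(1-\eta)(2-\eta)/h>0$.
Hence $\gamma>0$, and $X(\cdot,b)$ is concave on $[s_t,s_{t+1}]$.

If $a=b$, then $P>0$ in~\eqref{equal}, and $\epsilon(s_t)>\epsilon(s_{t+1})$ because $h'=N<0$.
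This contradicts~\eqref{euler}.
If $a>b$, then concavity and the fact that~$\theta$ is increasing in the weight give
\[ X(s+rx_a,b)-x_b\le\frac{x_a}{x_b}\big[X(s+rx_b,b)-x_b\big]<X(s+rx_b,a)-x_a. \]
So $\Phi(a,b)<\Phi(b,a)$, a contradiction.

\subsubsection*{Part (iii)}

Let $L=L_{t+1}$, $\delta=L-L_t>0$, and $v=1-e^{-\delta}$.
Slack tasks have $m=(2L-1)e^{1-L}$ and $mX_s=(L-1)e^{1-2L}$.
So~\eqref{euler} is equivalent to
\begin{equation}\label{rate}
r=\frac{e^L[(2L-1)v-2\delta]}{(1-v)(L-1)}=G(L,v)+\frac{2e^LW(L,v)}{(1-v)(L^2-1)}.
\end{equation}
Substituting this value of~$r$ gives
\begin{equation}\label{ratio}
\frac{\pi_{t+1}}{\pi_t}=(1+re^{\delta-L})\frac{Le^{-2\delta}}{L-\delta}=1+\frac{W(L,v)}{(L-\delta)(L-1)}.
\end{equation}
Thus $\pi_{t+1}\ge\pi_t$ implies $W\ge0$, and so $r\ge G\ge r^*$.

\subsubsection*{Part (ii)}

By part~(iii), we may assume that task~$t$ is binding.
I first record three bounds for interior tasks with skill at least~$e$:
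\begin{equation}\label{three}
\gamma<8,\qquad(\log m)'<3,\qquad-\frac{d\log\theta}{d(X/s)}>0.09\ \text{ at fixed }s.
\end{equation}
A binding task has $\kappa\ge1+\log(1-\eta/2)\ge1-0.7\eta$.
So $h\ge\eta h\ge0.3$, $N\ge0.3\eta/\kappa$, and $\kappa^2\ge0.84(1-\eta)$.
The first two bounds follow from Lemma~\ref{lem:calc}, because $(\log m)'\le h'/(h(h+1))$.
Using $h+1\le2/\eta$, the third quantity is
\[ \frac{e^L\eta N}{(1-\eta)(h+1)}\ge0.15\,\frac{e^L}{L^3}\,\frac{\kappa^2}{1-\eta}\ge0.15\cdot\frac{e^3}{27}\cdot0.84>0.09. \]
For a slack task, $\gamma\le5/9$, $(\log m)'\le1/h^2<1$, and the third quantity is at least $e^L/(2L^2)\ge e^2/8$.

Let $s=s_t$ and $b=\pi_t$, and take any $a>b$.
For $\tau\in[0,1]$, put $\sigma=s+\tau rx_b$, $\xi=s+\tau rx_a$, and $\omega=(x_a-x_b)/\sigma$.
If $(\sigma,a)$ is a drill, the integrand in~\eqref{swap} is positive.
Otherwise, $X(\sigma,a)/x_a\le X(\sigma,b)/x_b$ by Lemma~\ref{lem:calc}(b).
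Since $\log(\sigma/s)\le r$, the second bound in~\eqref{three} gives $X_\pi(\sigma,\cdot)\ge e^{-0.03}X_\pi(s,\cdot)$ almost everywhere on $[b,a]$.
(On drills, $m=1$, which matches the limit from slack tasks.)
So $X(\sigma,a)-X(\sigma,b)\ge e^{-0.03}(x_a-x_b)$.
The third and first bounds, with $\log(\xi/\sigma)\le r\omega$, now give
\[ \frac{X_s(\sigma,a)}{x_a}\le\frac{\theta(\sigma,a)}{\theta(\sigma,b)}\cdot\frac{X_s(\sigma,b)}{x_b}
\le e^{-0.087\omega}\,e^{0.08\omega}\,\frac{X_s(\xi,b)}{x_b}. \]
By~\eqref{swap}, $\Phi(a,b)>\Phi(b,a)$, which rules out $\pi_{t+1}>\pi_t$.
As $a\downarrow b$, the difference is at least a positive constant times $a-b$.
If $\pi_{t+1}=\pi_t$, then~\eqref{euler} would make it $o(a-b)$.
So $\pi_{t+1}<\pi_t$. \qed

\subsection{Proofs of Proposition~\ref{prop:sharp} and Corollary~\ref{cor}}

\subsubsection*{Part (i)}

Take $\ybar=1$ and $B=2$.
Let $V_s(p)=X(s,2-p)+X(s,p)$ for $p\in[0,1]$ and $s\in[2,e]$, so that $V_s(0)=2$.

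I claim that $V_2(p)<2$ for $p>0$.
At skill~$2$, binding tasks have $\kappa=\log(2-\eta)$, and $\eta=1/2$ corresponds to the weight $32/27>1$.
So $X(2,p)<\sqrt{2p/3}$ by~\eqref{binding}.
For the task $(2,2-p)$, let $v=1-e^{-L}=1-X/2$.
With $y=1-\eta$, we have $\log(1+y)\ge y-y^2/2\ge-(1-y)\log(1-y)$.
So $L\ge-\log\eta$, that is, $y\le v$.
By~\eqref{basic}, $2-p\ge2e^{-2yL}$, and so $p\le4vL$.
If $v\le1/2$, then $L\le1.4v$ and hence $p<6v^2$; if $v>1/2$, the last inequality is trivial.
Thus $X(2,2-p)=2-2v<2-\sqrt{2p/3}$, proving the claim.

By continuity, all maximizers of~$V_s$ tend to zero as $s\downarrow2$.
For $s>2$ they are positive, because $X_\pi(s,\cdot)$ is bounded near~$2$ while $X(s,p)/p\to\infty$.
At a maximizer, mark the heavy task by~$+$ and the light task by~$-$.
Then $m_+=m_-$, and $X_-\ge2-X_+\ge2-2\sqrt{\eta_+}\ge1-\eta_+$.
For~$s$ near~$2$ we have $h_->1$, and so
\[ 2h_+\alpha_+\ge m_+=m_-\ge\alpha_-=\frac{(2-\eta_-)X_-}{2\eta_-}\ge\frac{1-\eta_+}{2\eta_-}. \]
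As $s\downarrow2$, we have $\eta_-\to0$ and $\eta_+,\alpha_+\to1$.
Hence $\theta_+\le4\alpha_+\eta_-/\eta_+\to0$, whereas $\theta_-\to1/(2\log2)$.

Fix $s_0\in(2,\min\{c,e\})$ so close to~$2$ that every maximizer has $\theta_+<\theta_-$ and $\eta_+>\eta_-$.
As $r\to0$, the optimal weights approach such maximizers, in some order.
By~\eqref{swap}, the gain from putting the heavy task first, divided by~$r$, tends to $X_+X_-(\theta_--\theta_+)/s_0>0$ along any convergent subsequence.
So every small enough~$r$ gives the required instance.

\subsubsection*{Part (ii)}

As $B\to0$, we have $s_T\to s_0$.
All tasks in $[s_0,s_T]\times(0,B]$ are eventually binding, and $N\to1-1/\log s_0<0$ uniformly over them.
The proof of Theorem~\ref{thm:weights}(i) then applies to every consecutive pair.

\subsubsection*{Part (iii)}

Start from a minimizer $(L,v)$ in Lemma~\ref{lem:rstar}, where the right side of~\eqref{rate} equals~$r^*$.
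Raising~$L$ at fixed~$v$ makes~$W$ positive and sends that side continuously to infinity.
So we can choose~$L$ to satisfy~\eqref{rate}.
Take $s_0=1$ and two slack tasks with $L_0=L+\log(1-v)$ and $L_1=L$.
Let~$B$ be their total weight.
By~\eqref{ratio}, the weights are ordered as claimed.

By~\eqref{location}, both tasks have $L>2.3$ and hence $m<1$.
By Lemma~\ref{lem:E}, the tangent to $X(s_t,\cdot)$ at~$\pi_t$ therefore lies above its whole graph.
As~$X$ is homogeneous of degree one when $\ybar=0$, the tangent plane at $(s_t,\pi_t)$ lies above~$X$ everywhere.
So moving any weight~$p$, of either sign, from task~$1$ to task~$0$ changes total effort by at most $p\,[(1+rX_s(s_1,\pi_1))/m_0-1/m_1]$.
This is zero by~\eqref{rate}, so the course is optimal. \qed

\begin{proof}[Proof of Corollary~\ref{cor}]
Necessity is Proposition~\ref{prop:sharp}(ii).
For sufficiency, Theorem~\ref{thm:weights}(ii) handles consecutive interior tasks.
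If task~$0$ is a drill, then $s_1\le(e+r)\pi_0$, and~\eqref{afterdrill} gives $\pi_1<\pi_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:humps}}

\begin{lemma}[No valleys]\label{lem:valley}
In a solution, suppose task~$t$ is binding with $\pi_t\le2/3$, and tasks $t\pm1$ are interior with $h>2$.
Then $\pi_{t-1}\ge\pi_t$ implies $\pi_t>\pi_{t+1}$.
\end{lemma}

\begin{proof}
Fix the weight~$\pi_t$ and regard all characteristics as functions of skill $s>1$.
By Lemma~\ref{lem:small}, $h>2$ and $\eta<2/3$.
Define $g\equiv(\log\epsilon)'=h'/(h(h+1))$ and $c\equiv\theta\gamma$.

\emph{Step 1: over binding tasks, $N$ is increasing, $g$ is increasing where it is non-negative, and~$cX$ is positive and decreasing.}
Let $K=(1-\eta)(2-\eta)$, so that $\eta'=K/h$ and $\kappa'=1-(1-\eta)/h>0$.
Then
\[ N'\ge\eta'+(1-\eta)\kappa'=(1-\eta)\frac{h+1}h\ge\frac{h-1}h>\frac12. \]
The sign of~$g'$ is that of $N'-N^2(2h+1)/(h(h+1))$.
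This is positive when $0\le N\le2/3$.

Next write $\gamma=1+F/\mu$, where $\mu=\eta h>2\eta$ and $F=1+\eta-\eta'>1+\eta-K/2>2\eta$.
Since $cX=sX_s\gamma$, it is decreasing if $\gamma'<\gamma(\gamma-1)$, that is, if $\mu F'<F(\mu+F+\mu')$.
Using $\mu'=K+\eta-\eta'$ and $\eta''=-\eta'(3-2\eta+N)/h$, we obtain
\begin{align*}
\mu F'&=\eta K+2\eta(2-\eta)\eta'-(\eta')^2\le\eta K+\eta^2(2-\eta)^2\le2\eta+4\eta^2,\\
F(\mu+F+\mu')&=F(\mu+1+2\eta+K-2\eta')>2\eta(1+4\eta).
\end{align*}

\emph{Step 2: reduction to equal weights.}
Suppose $\pi_{t-1}\ge\pi_t\le\pi_{t+1}$.
Let $\sigma_1=s_t$ and $\sigma_2=s_{t+1}$, and let $\sigma_0\in[s_{t-1},s_t)$ solve $\sigma_0+rX(\sigma_0)=\sigma_1$.
By Lemma~\ref{lem:calc}(a), $m(\sigma_0)\le m_{t-1}$, and $m(1+rX_s)$ at skill~$\sigma_2$ is increasing in the weight on $[\pi_t,\pi_{t+1}]$.
So~\eqref{euler} and~\eqref{equal} give
\begin{equation}\label{two}
1-\frac{\epsilon(\sigma_0)}{\epsilon(\sigma_1)}\ge P_1
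\qquad\text{and}\qquad
1-\frac{\epsilon(\sigma_1)}{\epsilon(\sigma_2)}\le P_2,
\end{equation}
where~$P_i$ is the integral in~\eqref{equal} over $[\sigma_{i-1},\sigma_i]$.
Let $\Delta_i=\log(\sigma_i/\sigma_{i-1})$.
Write $g_1,c_1,h_1$ for values at~$\sigma_1$, and define
\[ \Psi(\Delta)\equiv1-e^{-g_1\Delta}-c_1(\Delta-1+e^{-\Delta}). \]
This function is concave with $\Psi(0)=0$.

\emph{Step 3: the first inequality in~\eqref{two}.}
Since $P_1>0$, we have $h_1>h(\sigma_0)$.
As~$N$ is increasing, $N(\sigma_1)>0$.
Also $L=h/(2-\eta)$ is larger at~$\sigma_1$ than at~$\sigma_0$, so $\Delta_2<\Delta_1$.
On $[\sigma_0,\sigma_1]$, Step~1 gives $g\le g_1$ and $cX\ge c_1X(\sigma_1)$.
Hence $\Psi(\Delta_1)\ge0$.

At~$\sigma_1$ we have $0<N\le\eta\le2/(h+1)$ and $\eta h\le2-\eta$.
So
\[ g_1\le\frac1{(h_1+1)^2}\le\frac19\qquad\text{and}\qquad c_1\ge1-\frac1{(2-\eta)^2}\ge\frac7{16}. \]
Then $\Psi(2/3)\le\frac2{27}-\frac7{16}\cdot0.18<0$.
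Concavity gives $\Delta_2<\Delta_1<2/3$ and $\Psi(\Delta_2)\ge0$.

\emph{Step 4: the second inequality in~\eqref{two}.}
On $[\sigma_1,\sigma_2]$ we have $g\ge g_1$ and $c\le c_1$.
For binding tasks this follows from Step~1.
For slack tasks, $h'\le3/2$ gives $h\le h_1+1$, so $g=1/h^2\ge g_1$; also $c\le5/18<c_1$.
Hence
\[ 1-e^{-g_1\Delta_2}\le P_2<c_1(\Delta_2-1+e^{-\Delta_2}). \]
So $\Psi(\Delta_2)<0$, contradicting Step~3.
\end{proof}

\begin{lemma}[Long courses]\label{lem:long}
Let $\ybar=1$.
There are~$T_0$ and $r_0\in(0,1/100]$ such that, whenever $T\ge T_0$ and $r\le r_0$, no solution with $t_1=0$ has a task~$j$ with $\pi_j>2/3$, $s_{j+1}>2$, and $s_j\le2e$.
\end{lemma}

\begin{proof}
Otherwise, take counterexamples with $T\to\infty$ and $r\to0$.
All their tasks are interior, so $s_{t+1}\le(1+r)s_t$ and $\pi_t<\max\{2,s_t/e\}$.
Pass to a subsequence along which one fixed side of~$j$ contains a diverging number of tasks.
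Number these tasks $i=1,2,\ldots$ by distance from~$j$, and give~$j$ the number~$0$.
Along a diagonal subsequence, task~$i$ has a limiting weight $p_i\in[0,2]$, and all these tasks have the same limiting skill $s\in[2,2e]$.
Note that $p_0\ge2/3$.

Blocks of consecutive tasks are optimal, and~$X$ is continuous at skill~$s$.
So no reallocation among finitely many of the~$p_i$ raises the sum of their values $E(s,p_i)$.
Let~$p^*$ be as in Lemma~\ref{lem:E}, so that $p^*<2e^{-5/4}<2/3\le p_0$.
Let~$p_\infty$ be a limit point of the sequence~$(p_i)$.

If $p_\infty>p^*$, lower many weights near~$p_\infty$ to~$p^*$ and give the proceeds to task~$0$.
The gains grow without bound.
Task~$0$ becomes a drill, so it loses at most $E(s,p^*)$.

If $p_\infty\le p^*$, lower~$p_0$ to~$p^*$, which yields a fixed positive gain.
Spread the proceeds evenly over many weights near~$p_\infty$.
Since $\liminf_{p\to p_\infty}E_\pi(s,p)\ge0$, the loss can be made arbitrarily small.
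Both cases are contradictions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:humps}]
By Theorems~\ref{thm:phases} and~\ref{thm:weights}(iii), it suffices to exclude two patterns:
\begin{enumerate}
\item consecutive binding tasks that satisfy~\eqref{exception};
\item a binding task $t>t_1$ with $\pi_{t-1}\ge\pi_t\le\pi_{t+1}$.
\end{enumerate}
Indeed, without the second pattern and with $r<r^*$, the weights after~$t_1$ decrease forever once they have failed to increase.

In cases~(a) and~(b), every binding task has weight at most~$2/3$ and every interior task has $h>2$, by~\eqref{afterdrill} and Lemma~\ref{lem:small} respectively.
This excludes the first pattern, and Lemma~\ref{lem:valley} excludes the second.

In case~(c) we may assume $t_1=0$.
In the first pattern, $s_t<2e$, and $s_{t+1}>2$ by Theorem~\ref{thm:weights}(i).
This contradicts Lemma~\ref{lem:long}.
In the second pattern, Theorem~\ref{thm:weights}(i)--(ii) gives $2<s_t<e$, and so $s_{t+1}<2e$.
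By Lemma~\ref{lem:long}, all three weights are then at most~$2/3$.
This contradicts Lemmas~\ref{lem:small} and~\ref{lem:valley}.
\end{proof}

\end{document}
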